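\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage[margin=2.3cm]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Min}{Min}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\pairI}{(\textsc{Packing}-I)--(\textsc{Covering}-I)}
\newcommand{\pairII}{(\textsc{Packing}-II)--(\textsc{Covering}-II)}

\title{Sparse Solutions for Packing and Covering Semidefinite Programs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A packing or covering semidefinite program (SDP) may have so many constraints that they can be reached only through an oracle. Elbassioni and Makino showed that a near-optimal primal-dual pair, with a sparse dual, can still be computed with $O(n\log\psi+n/\epsilon^2)$ oracle calls, where $n$ is the order of the matrices and $\psi$ measures the quality of the starting point. We give a short, self-contained proof of this theorem for both types of packing-covering pairs. It rests on one elementary perturbation lemma and the inequality of arithmetic and geometric means, and it needs no root finding, eigenvalue estimation or scaling phases. The resulting algorithms are deterministic, invert one matrix per iteration, and return dual solutions with $O(n/\epsilon^2)$ non-zero entries.
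\end{abstract}

\section{Introduction}

\subsection{Packing and Covering SDPs}

Let $C,A_1,\ldots,A_m$ be non-zero positive semidefinite $n\times n$ matrices. We write $A\bullet B:=\Tr(AB)$ and $F(y):=\sum_i y_iA_i$, and use $\one$ for the all-ones vector and $\one_i$ for the $i$th unit vector. With the right-hand sides scaled to one, the two primal-dual pairs of interest are
\begin{align}
z_I^*&=\max\{C\bullet X:\ A_i\bullet X\le 1\ \ \forall i\in[m],\ X\succeq0\}\tag{\textsc{Packing}-I}\\
&=\min\{\one^Ty:\ F(y)\succeq C,\ y\ge0\},\tag{\textsc{Covering}-I}\\[4pt]
z_{II}^*&=\min\{C\bullet X:\ A_i\bullet X\ge 1\ \ \forall i\in[m],\ X\succeq0\}\tag{\textsc{Covering}-II}\\
&=\max\{\one^Ty:\ F(y)\preceq C,\ y\ge0\}.\tag{\textsc{Packing}-II}
\end{align}
A feasible pair $(X,y)$ is \emph{$\epsilon$-optimal} if $C\bullet X\ge(1-\epsilon)\one^Ty$ for type~I, and if $C\bullet X\le(1+\epsilon)\one^Ty$ for type~II. By weak duality, each member of such a pair certifies that the other is nearly optimal. The pair is \emph{$\eta$-sparse} if $y$ has at most $\eta$ non-zero entries.

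The constraints are accessed through an oracle, one call to which takes time $\cT$. For $Y\succeq0$, the oracle $\Max(Y)$ (type~I) returns an index $i$ that maximizes $A_i\bullet Y$, together with $A_i$. The oracle $\Min(Y)$ (type~II) returns a minimizer. Time is measured in arithmetic operations, and $\omega>2$ is such that two $n\times n$ matrices can be multiplied in time $O(n^\omega)$.

\subsection{Normalized Form and Assumptions}

Elbassioni and Makino \cite{EM18} state their theorems for the \emph{normalized} form $C=I$. We adopt this form for type~II. For type~I our proof works for every $C$, under the same assumption as theirs:
\begin{itemize}
\item[\textbf{(B-I)}] We are given a positive definite sum $\bar A=A_1+\cdots+A_r$ of constraint matrices.
\end{itemize}
We measure the quality of this starting point by
\[
\kappa:=\frac rn\max_{i\in[m]}A_i\bullet\bar A^{-1},\qquad\text{which satisfies}\qquad 1\le\kappa\le\frac{r\max_i\lambda_{\max}(A_i)}{\lambda_{\min}(\bar A)}.
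\]
The parameter used in \cite{EM18} is $\psi=r\lambda_{\max}(A_{i(0)})/\lambda_{\min}(\bar A)$, where $i(0)$ is the first index that their algorithm obtains from the oracle. One always has $\kappa\le4\psi$ (Appendix~\ref{app}). For type~II they use an analogous eigenvalue ratio $\psi$, controlled by an assumption (B-II) on the smallest eigenvalues of the $A_i$. We need neither that ratio nor that assumption.

\subsection{Main Result and Related Work}

The main result of \cite{EM18} consists of the two theorems that close Sections~2.2 and~2.4 of that paper. (Later versions appeared as \cite{EM19,EMN22}; our comparisons are with \cite{EM18}.) They say that, for either type, an $O(n\log\psi+n/\epsilon^2)$-sparse $O(\epsilon)$-optimal pair can be computed in time
\[
O\Big(\big(n\log\psi+\tfrac{n}{\epsilon^2}\big)\big(n^\omega\log\tfrac n\epsilon+\tfrac{n^2\log n}{\sqrt\epsilon}+\cT\big)\Big).
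\]
We prove these guarantees, by means of different algorithms, in Theorems~\ref{thm:I} and~\ref{thm:II}. As Table~\ref{tab} shows, every bound is matched or improved.

\begin{table}[ht]
\centering
\caption{Oracle-based algorithms with sparse output (bounds up to constant factors)}\label{tab}
\smallskip
{\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|l|l|l|l|}
\hline
Source&Type&Technique&Oracle calls&Other work per call&Support\\\hline\hline
\cite[\S2]{EM18}&I, II&Logarithmic potential&$n\log\psi+n/\epsilon^2$&$n^\omega\log\frac n\epsilon+\frac{n^2\log n}{\sqrt\epsilon}$&$n\log\psi+n/\epsilon^2$\\\hline
\cite[App.~A]{EM18}&II&Matrix exponential&$n\log n/\epsilon^2$&$n^3$&$n\log n/\epsilon^2$\\\hline
Theorem~\ref{thm:I}&I&Lower barrier&$n\log\kappa+n/\epsilon^2$&$n^\omega$&$n/\epsilon^2$\\\hline
Theorem~\ref{thm:II}&II&Upper barrier&$n/\epsilon^2$&$n^\omega$&$n/\epsilon^2$\\\hline
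\end{tabular}}
\end{table}

The proof in \cite{EM18} extends the logarithmic-potential method of \cite{GKPV01}. Each iteration approximates the root of a trace equation, using the Lanczos method and a binary search. The error in this root is then tracked through the analysis, which runs over a sequence of phases of increasing accuracy and takes twenty claims for each type. In the proof below all step sizes are explicit and the main loops have a fixed length. After one common lemma, type~I takes four short claims and type~II takes two.

The closest technique to ours is the barrier method of Batson, Spielman and Srivastava \cite{BSS12}, extended to matrices of arbitrary rank by de Carli Silva, Harvey and Sato \cite{SHS16}. In \cite{EM18} this method is proposed for sparsifying a solution that has already been found. We use it to find the solution. The bound on the inverse in Lemma~\ref{lem} is the estimate behind the barrier lemmas of \cite{SHS16}. Our type-II algorithm is essentially the upper-barrier half of their method, with the oracle taking the place of their averaging argument.

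Type~I needs a further idea. The progress of a lower barrier is divided by a factor $1+A_i\bullet W$, where $W$ is the inverse of the current slack matrix, and the oracle gives no control over this factor. In work on experimental design, Allen-Zhu, Li, Singh and Wang \cite{ALSW21} control it by first solving the fractional problem and changing the basis accordingly. Lau and Zhou \cite{LZ20} avoid solving the fractional problem, but their bound depends on the condition number of an optimal solution. Our observation, which we have not seen used for this purpose, is that only the \emph{geometric mean} of these factors matters, and that it is $1+O(\epsilon)$ if one starts from a crude maximizer of the determinant.

The other ingredients are known. The starting point is computed by a fixed-step version of the classical iteration for $D$-optimal designs \cite{W70,K96}. Bounding a product of factors $1+A_i\bullet W$ by a ratio of determinants is standard in online learning (see, e.g., \cite{HAK07}). Treating $W^2$ as a primal iterate goes back to \cite{ALO15}, and retaining the best rescaled iterate is as in \cite{GK07}.

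\section{A Barrier Algorithm}

\subsection{Algorithm for \pairI}

\paragraph{High-level Idea of the Algorithm.}
Fix $\epsilon\in(0,\frac18]$. Algorithm~\ref{alg:I} first finds a cheap \emph{seed} matrix $S$, relative to which every $A_i$ is small. To cover a non-zero target $D\succeq0$, the procedure \textsc{Cover} then maintains a slack matrix $M=S+F(y)-\ell D\succ0$. Each iteration adds one matrix $A_i$ with weight one, which lowers the barrier $D\bullet M^{-1}$, and spends this gain on raising $\ell$. The oracle is queried at the negative gradient of the barrier, and the query, once rescaled, is a feasible primal solution. One call to \textsc{Cover} covers $C$ with the help of the seed. A second call covers the seed itself, so that the seed can be left out of the output.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
$H\gets\frac nr\bar A$\;
\While{$i\gets\Max(H^{-1})$ satisfies $A_i\bullet H^{-1}>8$}{
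$H\gets\frac n{n+1}(H+A_i)$\;}
$S\gets\frac8\epsilon H$;\quad $N\gets\lceil8n/\epsilon^2\rceil$\;
$(X,y,\ell)\gets\textsc{Cover}(C)$;\quad $(X',y',\ell')\gets\textsc{Cover}(S)$\;
\Return $\hat X:=X$ and $\hat y:=(y+2\epsilon y')/\ell$\;
\caption{Barrier algorithm for type I}\label{alg:I}
\end{algorithm}

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
$M_0\gets S$;\quad $X_0\gets S^{-1}/\epsilon$;\quad $p_0\gets D\bullet X_0$\;
\For{$t=1,\ldots,N$}{
$W\gets M_{t-1}^{-1}$;\quad $Y\gets WDW$;\quad $i(t)\gets\Max(Y)$\;
$X_t\gets$ whichever of $X_{t-1}$ and $Y/(A_{i(t)}\bullet Y)$ has the larger inner product with $D$\;
$p_t\gets D\bullet X_t$;\quad $\delta_t\gets\dfrac{1-\epsilon}{p_t\,(1+A_{i(t)}\bullet W)}$\;
$M_t\gets M_{t-1}+A_{i(t)}-\delta_tD$\;}
\Return $X:=X_N$, \ $y:=\sum_{t}\one_{i(t)}$ and $\ell:=\sum_{t}\delta_t$\;
\caption{The procedure \textsc{Cover}$(D)$}\label{alg:cover}
\end{algorithm}

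\subsection{Analysis}

\paragraph{High-level Idea of the Analysis.}
The step $\delta_t$ is chosen so that the barrier never increases (Claim~\ref{cl:inv}). A step much shorter than $1/p_t$ forces $\det M_t$ to grow by the corresponding factor. The choice of the seed leaves little room for such growth, so the steps are long on average (Claim~\ref{cl:cover}).

\subsubsection{Some Preliminaries}

For $M,M'\succ0$, the inequality of arithmetic and geometric means (AM--GM), applied to the eigenvalues of $M^{-1/2}M'M^{-1/2}$, gives
\begin{equation}\label{amgm}
\frac{\det M'}{\det M}\le\Big(\frac{M'\bullet M^{-1}}n\Big)^n.
\end{equation}

\begin{lemma}\label{lem}
Let $M\succ0$, $B\succeq0$, $W:=M^{-1}$ and $\beta:=B\bullet W$. For either choice of sign, if $1\pm\beta>0$, then $M\pm B\succ0$,
\[
\det(M\pm B)\ge(1\pm\beta)\det M\qquad\text{and}\qquad(M\pm B)^{-1}\preceq W\mp\frac{WBW}{1\pm\beta}.
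\]
\end{lemma}
\begin{proof}
Write $M\pm B=M^{1/2}(I\pm E)M^{1/2}$ with $E:=W^{1/2}BW^{1/2}$. The eigenvalues $\lambda_j$ of $E$ are non-negative and sum to $\beta$. Hence
\[
1\pm\lambda_j>0,\qquad\prod_j(1\pm\lambda_j)\ge1\pm\beta,\qquad\frac1{1\pm\lambda_j}=1\mp\frac{\lambda_j}{1\pm\lambda_j}\le1\mp\frac{\lambda_j}{1\pm\beta}.
\]
The first two inequalities give the first two assertions. The third says that $(I\pm E)^{-1}\preceq I\mp E/(1\pm\beta)$, and it remains to multiply by $W^{1/2}$ on the left and on the right.
\end{proof}

\subsubsection{Number of Iterations}

\begin{claim}\label{cl:seed}
The while-loop of Algorithm~\ref{alg:I} makes at most $n\ln\kappa$ updates. Afterwards $S\succ0$,
\begin{equation}\label{seed}
A_i\bullet S^{-1}\le\epsilon\ \text{ for all }i\in[m],\qquad\text{and}\qquad S\bullet X\le\epsilon N\ \text{ for every primal feasible }X.
\end{equation}
\end{claim}
\begin{proof}
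At all times $H\succ0$, and $H/n$ is a convex combination of the $A_i$. So \eqref{amgm} gives $\det H\le\kappa^n\det(\frac nr\bar A)$. By Lemma~\ref{lem}, each update multiplies $\det H$ by at least $9(\frac n{n+1})^n>9/e>e$. This bounds the number of updates. The first part of \eqref{seed} is the exit condition of the loop. The second follows from $H\bullet X\le n$.
\end{proof}

\subsubsection{Primal Dual Feasibility and Approximate Optimality}

The next two claims concern a call \textsc{Cover}$(D)$ with $0\ne D\succeq0$. By construction, $0<p_0\le p_1\le\cdots$.

\begin{claim}\label{cl:inv}
For $t=0,\ldots,N$, the matrix $X_t$ is primal feasible, $M_t\succ0$, and $D\bullet M_t^{-1}\le\epsilon p_0$. For $t\ge1$, moreover,
\begin{equation}\label{step}
\delta_tp_t\ge(1-\epsilon)^2\,\frac{\det M_{t-1}}{\det M_t}.
\end{equation}
\end{claim}
\begin{proof}
We use induction on $t$. The case $t=0$ follows from \eqref{seed} and the definition of $p_0$. For $t\ge1$, put $A:=A_{i(t)}$, $\beta:=A\bullet W$ and $V:=(M_{t-1}+A)^{-1}$. Since $0\ne Y\succeq0$, we have $A\bullet Y=\max_iA_i\bullet Y\ge\frac1r\bar A\bullet Y>0$. Thus $X_t$ is well defined and feasible, and $D\bullet Y\le p_t\,A\bullet Y$.

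Lemma~\ref{lem} with the plus sign gives $V\preceq W-WAW/(1+\beta)\preceq W$. As $DVD$ and $DWD$ are positive semidefinite, it follows that
\[
D\bullet V\le D\bullet W-\frac{A\bullet Y}{1+\beta}\qquad\text{and}\qquad\Tr(DVDV)\le\Tr(DVDW)\le\Tr(DWDW)=D\bullet Y.
\]
Also $\delta_tD\bullet V\le\delta_t\epsilon p_0\le\epsilon$, because $\delta_tp_t\le1$. We may therefore apply Lemma~\ref{lem} with the minus sign to $M_t=V^{-1}-\delta_tD$. It shows that $M_t\succ0$ and
\[
D\bullet M_t^{-1}\le D\bullet V+\frac{\delta_t}{1-\epsilon}\Tr(DVDV)\le D\bullet W-\frac{A\bullet Y}{1+\beta}+\frac{D\bullet Y}{p_t(1+\beta)}\le D\bullet W\le\epsilon p_0.
\]
The same two applications of the lemma give $\det M_t\ge(1-\epsilon)(1+\beta)\det M_{t-1}$. This is \eqref{step}, since $\delta_tp_t=(1-\epsilon)/(1+\beta)$.
\end{proof}

\begin{claim}\label{cl:cover}
The output of \textup{\textsc{Cover}}$(D)$ satisfies $S+F(y)\succ\ell D$ and $\ell\cdot(D\bullet X)\ge(1-3\epsilon)N$.
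\end{claim}
\begin{proof}
The first assertion is $M_N\succ0$. By \eqref{seed}, $M_N\bullet S^{-1}\le(S+F(y))\bullet S^{-1}\le n+\epsilon N$. Hence, by \eqref{amgm},
\[
\frac{\det M_N}{\det M_0}\le\Big(1+\frac{\epsilon N}n\Big)^n\le e^{\epsilon N}.
\]
Now AM--GM and \eqref{step} give
\[
\ell\,p_N\ge\sum_{t=1}^N\delta_tp_t\ge N(1-\epsilon)^2\Big(\frac{\det M_0}{\det M_N}\Big)^{1/N}\ge N(1-\epsilon)^2e^{-\epsilon}\ge(1-3\epsilon)N.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:out}
The pair $(\hat X,\hat y)$ returned by Algorithm~\ref{alg:I} is feasible, $2N$-sparse and $5\epsilon$-optimal.
\end{claim}
\begin{proof}
Both $X$ and $X'$ are feasible by Claim~\ref{cl:inv}, so $S\bullet X'\le\epsilon N$ by \eqref{seed}. Claim~\ref{cl:cover} with $D=S$ then gives $\ell'\ge\frac1\epsilon-3$ and, as $\epsilon\le\frac18$,
\[
F(y')\succ(\ell'-1)S\succeq\tfrac1{2\epsilon}S.
\]
Claim~\ref{cl:cover} with $D=C$ now gives $\ell F(\hat y)\succ F(y)+S\succ\ell C$, so $\hat y$ is feasible. Each of $y$ and $y'$ is a sum of $N$ unit vectors. Thus $\hat y$ has at most $2N$ non-zero entries, and
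\[
C\bullet\hat X\ge\frac{(1-3\epsilon)N}\ell=\frac{1-3\epsilon}{1+2\epsilon}\,\one^T\hat y\ge(1-5\epsilon)\,\one^T\hat y.\qedhere
\]
\end{proof}

\subsubsection{Running Time per Iteration}\label{time}

An iteration of either loop consists of one oracle call, one inversion of a positive definite matrix, at most two matrix products, and $O(n^2)$ further operations. The inversion takes time $O(n^\omega)$ by block elimination \cite{S69}. Dual vectors are stored as lists of weighted indices. Claims~\ref{cl:seed} and~\ref{cl:out} therefore prove the first half of the main result.

\begin{theorem}\label{thm:I}
Assume \textup{(B-I)} and let $\epsilon\in(0,\frac18]$. Algorithm~\ref{alg:I} computes a $2\lceil8n/\epsilon^2\rceil$-sparse $5\epsilon$-optimal pair for \textup{\pairI} in time $O\big((n\log\kappa+n/\epsilon^2)(n^\omega+\cT)\big)$.
\end{theorem}

For $\epsilon>\frac18$ one runs the algorithm with accuracy $\frac18$.

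\subsection{Algorithm for \pairII}

Let $C=I$ and $\epsilon\in(0,1]$. The slack matrix now has the form $M=uI-F(y)$, and the two moves exchange roles. Each iteration raises $u$ by one, which lowers the barrier $\Tr(M^{-1})$, and spends this gain on adding a multiple of some $A_i$. No seed is needed.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
$M_0\gets\frac n\epsilon I$;\quad $N\gets\lceil n/\epsilon^2\rceil$\;
\For{$t=1,\ldots,N$}{
$W\gets(M_{t-1}+I)^{-1}$;\quad $Y\gets W+W^2/\Tr(W^2)$;\quad $i(t)\gets\Min(Y)$\;
$\delta_t\gets1/(A_{i(t)}\bullet Y)$;\quad $X_t\gets\delta_tY$\;
$M_t\gets M_{t-1}+I-\delta_tA_{i(t)}$\;}
\Return $\hat X:=\frac1N\sum_tX_t$ and $\hat y:=\frac1{N+n/\epsilon}\sum_t\delta_t\one_{i(t)}$\;
\caption{Barrier algorithm for type II}\label{alg:II}
\end{algorithm}

\subsection{Analysis}

\begin{claim}\label{cl:invII}
For $t=0,\ldots,N$, we have $M_t\succ0$ and $\Tr(M_t^{-1})\le\epsilon$.
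\end{claim}
\begin{proof}
This holds for $t=0$. Assume it for $t-1$. Then $Y\succ0$ and $A_{i(t)}\ne0$, so $\delta_t$ is well defined and positive. The matrix $B:=\delta_tA_{i(t)}$ satisfies $B\bullet Y=1$, that is,
\[
1-B\bullet W=\frac{B\bullet W^2}{\Tr(W^2)}>0.
\]
Lemma~\ref{lem}, applied to $M_t=W^{-1}-B$, shows that $M_t\succ0$ and
\[
\Tr(M_t^{-1})\le\Tr(W)+\frac{B\bullet W^2}{1-B\bullet W}=\Tr(W)+\Tr(W^2)\le\Tr(M_{t-1}^{-1}).
\]
The last step uses $\frac1{x+1}+\frac1{(x+1)^2}\le\frac1x$ for each eigenvalue $x$ of $M_{t-1}$.
\end{proof}

\begin{claim}\label{cl:outII}
The pair $(\hat X,\hat y)$ returned by Algorithm~\ref{alg:II} is feasible, $N$-sparse and $3\epsilon$-optimal.
\end{claim}
\begin{proof}
Each $X_t$ is feasible by the choice of $i(t)$, and hence so is their average. The vector $\hat y$ has at most $N$ non-zero entries, and it is feasible because $(N+n/\epsilon)(I-F(\hat y))=M_N\succ0$. In every iteration $\Tr(Y)=\Tr(W)+1\le1+\epsilon$, by Claim~\ref{cl:invII}. Therefore
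\[
\Tr(\hat X)\le\frac{1+\epsilon}N\sum_{t=1}^N\delta_t=(1+\epsilon)\Big(1+\frac n{\epsilon N}\Big)\one^T\hat y\le(1+\epsilon)^2\,\one^T\hat y\le(1+3\epsilon)\,\one^T\hat y.\qedhere
\]
\end{proof}

An iteration costs $O(n^\omega+\cT)$, as in Section~\ref{time}. This proves the second half of the main result.

\begin{theorem}\label{thm:II}
Let $C=I$ and $\epsilon\in(0,1]$. Algorithm~\ref{alg:II} computes an $\lceil n/\epsilon^2\rceil$-sparse $3\epsilon$-optimal pair for \textup{\pairII} in time $O\big((n/\epsilon^2)(n^\omega+\cT)\big)$.
\end{theorem}

\begin{remark}
As in \cite{EM18}, approximate oracles suffice. If $\Min$ is accurate to a factor $1+\epsilon$, return $(1+\epsilon)\hat X$ in place of $\hat X$; the bound on the primal value grows by the same factor. Suppose that $\Max$ is accurate to a factor $1-\epsilon$, with $\epsilon\le\frac1{12}$. Then $A_i\bullet S^{-1}\le\epsilon/(1-\epsilon)\le2\epsilon$, and Claim~\ref{cl:inv} holds with $(1-\epsilon)X_t$ feasible in place of $X_t$. Claim~\ref{cl:cover} holds with $1-4\epsilon$ in place of $1-3\epsilon$. The proof of Claim~\ref{cl:out} then gives $\ell'\ge\frac1\epsilon-5$ and shows that $((1-\epsilon)\hat X,\hat y)$ is $7\epsilon$-optimal.
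\end{remark}

\section{Application: Robust Packing and Covering SDPs}

In the robust problems of \cite[\S3.1]{EM18}, the $j$th constraint must hold for every matrix in an uncertainty set $\mathcal A_j$ of positive semidefinite matrices. Our proofs do not use the finiteness of the family of constraints, as long as the oracle returns an optimizer. Theorems~\ref{thm:I} and~\ref{thm:II} thus apply to the family $\bigcup_j\mathcal A_j$, with $\cT$ the time needed to optimize a linear function over it. The dual solution is then a discrete measure with $O(n/\epsilon^2)$ atoms.

\appendix
\section{Comparison of $\kappa$ and $\psi$}\label{app}

This appendix serves only to translate our bound into the notation of \cite{EM18}. Put $F_0:=\bar A/r$, $\lambda:=\lambda_{\min}(F_0)$ and $Z(x):=\frac x{2n}(F_0-xI)^{-1}$ for $0<x<\lambda$. The function $\Tr Z(x)$ is increasing; let $\theta^*$ be the point where it equals $1$. By definition, the first oracle answer in \cite{EM18} is $i(0)=\Max(Z(\theta))$ for some $\theta$ with $(1-\frac1{256n})\theta^*\le\theta\le\theta^*$, and $\psi=\lambda_{\max}(A_{i(0)})/\lambda$.

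From $1=\Tr Z(\theta^*)\le\frac{\theta^*}{2(\lambda-\theta^*)}$ we get $\theta^*\ge\frac23\lambda$, and so $\theta\ge\frac12\lambda$. Hence $Z(\theta)\succeq\frac\lambda{4n}F_0^{-1}$, while $\Tr Z(\theta)\le1$. It follows that
\[
\frac{\lambda\kappa}4=\frac\lambda{4n}\max_iA_i\bullet F_0^{-1}\le A_{i(0)}\bullet Z(\theta)\le\lambda_{\max}(A_{i(0)})=\lambda\psi,
\]
that is, $\kappa\le4\psi$.

\end{document}
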